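\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sk}{\mathsf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic enumeration of fully indecomposable matrices\\ and faces of the Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the number of $d$-dimensional faces of the polytope of $n\times n$ doubly stochastic matrices, to within a factor $1+o(1)$, for every $d=d(n)$. The main step is to count fully indecomposable $0$-$1$ matrices with $2n+k$ ones, where $k\to\infty$ and $k=O(n\log n)$. The proof combines an analysis of random bipartite graphs of minimum degree at least $2$ with the Dulmage--Mendelsohn decomposition. The formula changes form when $k$ has order $n^{2/3}$, and the transition is described by the Painlev\'e~I constants of map enumeration.
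\end{abstract}

\section{Introduction}

The Birkhoff polytope, which consists of the $n\times n$ doubly stochastic matrices, is among the most studied polytopes in combinatorics. For $n\ge3$ it has dimension $(n-1)^2$, with $n!$ vertices and $n^2$ facets, and its edges were counted by Balinski and Russakoff~\cite{BR}. The structure of its faces has been examined by Brualdi and Gibson~\cite{BG}, Billera and Sarangarajan~\cite{BS} and Paffenholz~\cite{Paf}. The last of these authors points out that little is known about the number of faces in the other dimensions. Here we determine that number asymptotically in all dimensions.

Our graphs are bipartite and labelled, and the vertices on the two sides are called \emph{rows} and \emph{columns}. A graph is \emph{elementary} if it is connected and each edge lies in a perfect matching. For a graph with $n\ge2$ rows and $n$ columns, this holds if and only if every nonempty proper subset $S$ of the rows has more than $|S|$ neighbours (see~\cite{LP}). In matrix language, the corresponding $0$-$1$ matrix is \emph{fully indecomposable}. The nonempty faces of the Birkhoff polytope correspond, by taking supports, to the spanning subgraphs of $K_{n,n}$ whose components are all elementary. A subgraph with $m$ edges and $j$ components gives a face of dimension $m-2n+j$ (see~\cite{BG}). So the central problem is to count elementary graphs by vertices and edges.

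Several problems of this kind have been solved. Bender, Canfield and McKay~\cite{BCM} treated connected graphs, and Kemkes, Sato and Wormald~\cite{KSW} treated $2$-connected graphs. Strongly connected digraphs, which correspond to irreducible matrices, were counted by Pittel~\cite{Pit} and by P\'erez-Gim\'enez and Wormald~\cite{PGW}. Contracting a perfect matching turns an elementary graph into a strongly connected digraph, but this only yields a count in which each graph is weighted by its number of perfect matchings. Frieze~\cite{Fr} proved that almost all bipartite graphs with $n+n$ vertices, $cn$ edges and minimum degree at least $2$ have a perfect matching, for fixed $c>2$. When there are more than a large constant times $n\log n$ edges, the argument of Erd\H{o}s and R\'enyi~\cite{ER} shows that almost all graphs are elementary. We know of no earlier asymptotic formula in the sparse range.

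Write the number of edges as $2n+k$. We use two methods, whose ranges overlap. For $k\ge n^{0.76}$ we find the probability that a random graph of minimum degree at least $2$ is elementary. We do this for a typical degree sequence in the pairing model and then average over truncated Poisson degrees, a technique of Pittel and Wormald~\cite{PW} and of~\cite{KSW}. The small obstructions turn out to be cycles that contain all the edges at their rows, or at their columns. To exclude large obstructions, we attach acyclic pieces to the graph and compare the resulting generating functions.

This method breaks down near $k=n^{3/4}$, where the obstructing cycles begin to intersect. For $k\le n^{0.78}$ we instead extract coefficients from an exact expression given by the Dulmage--Mendelsohn decomposition. The result contains three constants, which we identify in Section~\ref{s:proof} by comparing the two methods. Faces are counted in Section~\ref{s:faces}.

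\section{Main results}

Let $E(n,m)$ be the number of fully indecomposable $n\times n$ matrices with $m$ ones and $n^2-m$ zeros. We call $k:=m-2n$ the \emph{excess}. For $n\ge2$ we have $E(n,m)=0$ if $k<0$, and $E(n,2n)=n!^2/(2n)$.

Suppose that $k>0$. Put $f(\zeta)=e^\zeta-1-\zeta$, let $\lambda$ be the positive solution of $\lambda f'(\lambda)/f(\lambda)=m/n$, and define
\[
p=\frac{\lambda}{e^\lambda-1},\qquad \rho=p^2e^\lambda,\qquad
M(n,m)=\frac{(m-1)!}{2\pi}\,\frac{f(\lambda)^{2n}}{\lambda^{2m}}\sqrt{\frac{1-p}{1+p}}\;e^{-\lambda^2/2}.
\]
Let $r_0=-1$ and
\begin{equation}\label{e:r}
r_g=\frac{(5g-6)(5g-4)}{12}\,r_{g-1}+\frac12\sum_{i=1}^{g-1}r_ir_{g-i}\qquad(g\ge1).
\end{equation}
This is the recurrence for the formal solution of the first Painlev\'e equation. Set
\[
\tau_g=\frac{r_g}{\Gamma((5g-1)/2)},\qquad \Psi(x)=\sum_{g\ge0}\tau_gx^g,\qquad
\Theta(x)=\frac{\sqrt3\,\pi}{x}\,e^{-x^2/45}\,\Psi(x).
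\]

\begin{thm}\label{t:main}
If $k=m-2n\to\infty$ and $m=O(n\log n)$, then
\[
E(n,m)\sim M(n,m)\,\Theta\!\left(\frac{(3k)^{3/2}}{4n}\right).
\]
\end{thm}

We will see that $\Theta(x)\to1$ as $x\to\infty$, and that $\Theta(x)\sim\sqrt{3\pi}/(2x)$ as $x\to0$. The last factor can therefore be omitted when $k/n^{2/3}\to\infty$. The next theorem covers the remaining values of $m$.

\begin{thm}\label{t:ends}
\begin{enumerate}
\item[(a)] For fixed $k\ge1$ we have $E(n,2n+k)\sim a_k\,n!^2\,n^{3k-1}/(3k-1)!$, where
\[
\sum_{k\ge1}a_ky^k=-\log\Big(1-\sum_{k\ge1}b_ky^k\Big),\qquad
b_k=\Big(\frac89\Big)^k\frac{\Gamma(3k-\frac12)}{2\sqrt\pi\,(2k)!}.
\]
\item[(b)] If $5n\log n\le m\le n^2$, then $E(n,m)\sim\binom{n^2}{m}$.
\end{enumerate}
\end{thm}

Let $F(n,d)$ be the number of $d$-dimensional faces of the Birkhoff polytope. The preceding theorems and the following one determine $F(n,d)$ asymptotically for all $d$.

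\begin{thm}\label{t:faces}
Let $1\le d\le(n-1)^2$ and $m=2n+d-1$, and interpret $p$ as $1$ if $d=1$. Then, uniformly in $d$ as $n\to\infty$,
\[
F(n,d)\sim e^{p^2}E(n,m).
\]
\end{thm}

\section{Background and preliminary results}

The letters $C$ and $c$ denote positive constants that may change between occurrences, and $\tO$ hides a fixed power of $\log n$. We write $T(y)$ for the tree function, so that $T=ye^T$ and $0\le T\le1$ on $[0,1/e]$. Put $U=T-T^2/2$. Then $yU'=T$ and $yT'=T/(1-T)$.

\subsection{Cores and pairings}

A multigraph with edge multiplicities $\mu_1,\mu_2,\dots$ has \emph{weight} $1/\prod\mu_i!$. A \emph{core} is a nonempty multigraph of minimum degree at least $2$. In the pairing model, a vertex of degree $d$ is a cell of $d$ points, and the $m$ row points are paired with the $m$ column points by a uniformly random bijection. The number of pairings giving a particular multigraph is its weight times the product of the factorials of the degrees. Hence the cores with $i$ rows, $j$ columns and $m$ edges have total weight
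\begin{equation}\label{e:cores}
m!\,\big([\zeta^m]f^i\big)\big([\zeta^m]f^j\big).
\end{equation}
Let $\bar C(n,k)$ be this quantity for $i=j=n$ and $m=2n+k$, divided by $n!^2$. Define $\bar E(n,k)$ similarly for elementary multigraphs, and put $\bar M=M(n,m)/n!^2$.

Let $Y_1,Y_2,\dots$ be independent, with $\pr(Y_i=j)=\lambda^j/(j!f(\lambda))$ for $j\ge2$, and let $S_n=Y_1+\dots+Y_n$. A \emph{random core} is chosen from those counted by $\bar C(n,k)$ with probability proportional to weight. Its row and column degrees are two independent copies of $(Y_1,\dots,Y_n)$ conditioned on $S_n=m$. Given the degrees, it follows the pairing model.

Suppose that $k\to\infty$ and $m=O(n\log n)$. Direct calculation gives
\[
\ex S_n=m,\qquad \operatorname{Var}S_n=m\,\frac{1-\rho}{1-p}\asymp k,\qquad \lambda\asymp \frac kn,\qquad \rho=\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2.
\]
The distribution of $S_n$ is log-concave, and is asymptotically normal by Lyapunov's criterion. So it satisfies the local limit theorem (see~\cite{Ben}, and also~\cite[Theorem~4]{PW}). With~\eqref{e:cores}, this gives
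\begin{equation}\label{e:M}
\bar M\sim\bar C(n,k)\,\frac{1-\rho}{\sqrt{1-p^2}}\,e^{-\lambda^2/2}.
\end{equation}

Consider a class of multigraphs that is closed under replacing an edge by a path of length $3$. The elementary multigraphs of nonnegative excess form such a class, as do the simple ones among them. Let $W(n)$ be the total weight of the members with $n$ rows, $n$ columns and excess $k$, divided by $n!^2$. By marking the replaced edge and the middle edge of the new path, we see that
\begin{equation}\label{e:sub}
(2n+k)W(n)\le(2n+2+k)W(n+1).
\end{equation}

\subsection{Acyclic partitions}

Suppose that the vertices of a multigraph are partitioned into \emph{blocks}. Draw an arc from one block to another if a row of the first is adjacent to a column of the second. The partition is \emph{acyclic} if this digraph is acyclic.

The \emph{series} of a class is the sum over its members of $(\text{weight})\,w^m[i,j]/(i!\,j!)$. Here $i$, $j$ and $m$ count rows, columns and edges, $[i,j]$ is a formal symbol, and $w>0$. Put $q=e^w$ and define two associative products by
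\[
[i,j]\oplus[i',j']=[i+i',j+j'],\qquad [i,j]\,[i',j']=q^{ij'}[i+i',j+j'].
\]
The first describes disjoint unions. The second also allows arbitrary edges from the rows of the left factor to the columns of the right factor. With $z=[1,1]$ we have
\begin{equation}\label{e:comm}
z^t=q^{\binom t2}[t,t],\qquad [i,j]\,z=q^{i-j}z\,[i,j].
\end{equation}
The next lemma is a form of Robinson's inclusion--exclusion over sources~\cite{Rob}; see also~\cite{PD}.

\begin{lem}\label{l:acyclic}
Let a class $\mathcal U$ of nonempty multigraphs have series $\mathsf U$, and put $\Phi=\exp_\oplus(-\mathsf U)$. The multigraphs equipped with an acyclic partition into blocks from $\mathcal U$ have series $\Phi^{-1}$. Suppose that we add one distinguished block, from a class with series $\mathsf K$, and require it to be the only source. Then the series is $(\mathsf K\oplus\Phi)\Phi^{-1}$.
\end{lem}

\begin{proof}
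Let $\mathsf D$ be the first series. The product $\Phi\mathsf D$ counts partitions together with a set of sources, each chosen source having sign $-1$. So $\Phi\mathsf D=1$. Likewise, $(\mathsf K\oplus\Phi)\mathsf D$ counts partitions in which the distinguished block is a source, together with a signed set of other sources.
\end{proof}

\subsection{Avoiding a family of partial pairings}

We need a variant of a result of Lu and Sz\'ekely~\cite{LS} in which overlaps are controlled only on average. The proof combines their method with the Boppana--Spencer proof of Janson's inequality~\cite{BoS}. For a partial pairing $B$, write $\pr(B)$ for the probability that a random bijection between two $m$-sets contains $B$.

\begin{lem}\label{l:poisson}
Let $\cB$ be a family of nonempty partial pairings, each with at most $L$ pairs. Suppose that, for every point, the members covering that point have probabilities summing to at most $\theta$. Let $\mu=\sum_{B\in\cB}\pr(B)$. Let $\mu'$ be the sum of $\pr(B\cup B')$ over distinct $B,B'\in\cB$ that have a common pair. Assume that $(1+\mu)L\theta$, $(1+\mu)^2L^2/m$ and $\mu'$ tend to $0$, and let $N$ be the event that no member of $\cB$ occurs. Then $\pr(N)\sim e^{-\mu}$, and $\pr(J\mid N)\le2\pr(J)$ for every partial pairing $J$ with at most $2L$ pairs.
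\end{lem}

\begin{proof}
To \emph{force} a pair $ab$ that is absent, replace the pairs $av$ and $ub$ by $ab$ and $uv$. This takes the uniform distribution to the uniform distribution conditioned on $ab$. It destroys no partial pairing compatible with $ab$. For $\cS\subseteq\cB$, let $N_\cS$ be the event that no member of $\cS$ occurs. If each member of $\cS$ is compatible with $J$, forcing the pairs of $J$ shows that $\pr(N_\cS\mid J)\le\pr(N_\cS)$.

We show by induction on $|\cS|$ that $\pr(N_\cS)>0$ and
\begin{equation}\label{e:lll}
\pr(J\mid N_\cS)\le\frac{\pr(J)}{1-8L\theta}\le2\pr(J)\qquad(|J|\le2L).
\end{equation}
Positivity follows by removing one member of $\cS$ and applying~\eqref{e:lll}. Let $\cS'$ consist of the members compatible with $J$. Each other member covers one of the at most $4L$ points of $J$, so $\pr(N_\cS\mid N_{\cS'})\ge1-8L\theta$ by induction. Since $\pr(J\mid N_{\cS'})\le\pr(J)$, we obtain~\eqref{e:lll}.

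List $\cB$ as $B_1,B_2,\dots$. Let $N_i$ be the event that no $B_j$ with $j<i$ occurs, and define $N_i'$ in the same way using only those $B_j$ that share no point with $B_i$. Then
\[
\pr(B_i\mid N_i)\ge\pr(B_i\mid N_i')-2\sum_{j<i:\,B_j\cap B_i\ne\emptyset}\pr(B_i\cup B_j).
\]
Forcing a pair $ab\in B_i$ can destroy $N_i'$ only if the pairing contains $B_j-uv+av+ub$ for some $j$ and some $uv\in B_j$. By~\eqref{e:lll}, this has probability $O(\mu L/m)$ given $N_i'$. Repeat the argument for the other pairs of $B_i$, each time in the space of pairings of the remaining points. In these spaces the probabilities of the relevant $B_j$ have at most doubled. We get $\pr(N_i'\mid B_i)\ge(1-O(\mu L^2/m))\pr(N_i')$, that is, $\pr(B_i\mid N_i')\ge(1-O(\mu L^2/m))\pr(B_i)$.

Together with~\eqref{e:lll}, these bounds give $\sum_i\pr(B_i\mid N_i)=\mu+o(1)$ and $\sum_i\pr(B_i\mid N_i)^2=o(1)$. As $\pr(N)=\prod_i(1-\pr(B_i\mid N_i))$, the lemma follows.
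\end{proof}

\subsection{The function $\Theta$}\label{ss:theta}

The numbers $\tau_g$ are positive, and $t_g=2^{2-3g}\tau_g$ are the map asymptotics constants. Their growth was found by Bender, Gao and Richmond~\cite{BGR}, and the exact constant is given in~\cite{GLM} (see also~\cite{DYZ}). In our notation,
\begin{equation}\label{e:tau}
r_g\sim\frac{\sqrt{3/5}}{2\pi^2}\Big(\frac{25}{12}\Big)^g(g-1)!^2,\qquad
\tau_g\sim\sqrt{\frac{15}{8\pi^3}}\Big(\frac{2e}{45g}\Big)^{g/2}.
\end{equation}
Put $g_0=2x^2/45$. Laplace's method gives $\Psi(x)\sim\sqrt{15/(8\pi^3)}\sqrt{4\pi g_0}\,e^{g_0/2}$ as $x\to\infty$, which says that $\Theta(x)\to1$. Also $\Psi(0)=1/(2\sqrt\pi)$, and hence $\Theta(x)\asymp1+1/x$ on $(0,\infty)$.

Finally, $(eg_0/g)^{g/2}\le\exp\big(g_0/2-(\sqrt g-\sqrt{g_0})^2/2\big)$. So if $g$ is chosen with probability $\tau_gx^g/\Psi(x)$, then $\sqrt g-\sqrt{g_0}$ has sub-Gaussian tails, uniformly in $x$.

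\section{The case $k\ge n^{0.76}$}

In this section we prove the following.

\begin{prop}\label{p:large}
If $k\ge n^{0.76}$ and $m=O(n\log n)$, then $E(n,m)\sim M(n,m)$.
\end{prop}

Let $G$ be a random core. By~\eqref{e:M}, we must show that
\begin{equation}\label{e:goal}
\pr(G\text{ is simple and elementary})\sim\frac{1-\rho}{\sqrt{1-p^2}}\,e^{-\lambda^2/2}.
\end{equation}
The right side is at least $e^{-C\log^2n}$, so events of probability $e^{-c\log^3n}$ may be ignored. Put
\[
\hat\lambda=\min(\lambda,1),\qquad s=\lceil\hat\lambda^{-2}\log^3n\rceil,\qquad \eps=\frac1{n\hat\lambda^4}=O(n^{-0.04}),
\]
and note that $1-\rho\asymp\hat\lambda^2$.

A \emph{unit} is a block consisting of a row, a column and exactly one edge. A \emph{splitting} of a core is an acyclic partition into two cores $A$ and $B$ and some units, such that $A$ is a sink, $B$ is a source, and $A$ has at least as many rows as columns.

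\begin{lem}\label{l:split}
If $G$ is not elementary, then it has a splitting.
\end{lem}

\begin{proof}
Choose a nonempty set $S$ of rows and a nonempty set $S'$ of columns, with no edges between them, so that $\delta=|S|+|S'|-n$ is as large as possible. Since $G$ is not elementary, $\delta\ge0$. Let $A$ consist of $S$ and the columns outside $S'$, and let $B$ consist of the other vertices.

If a column has degree $1$ within $A$, remove it and its neighbour from $A$, and make them a unit. The removed row has another neighbour in $A$. So $A$ is still nonempty, has $\delta$ more rows than columns, and contains all neighbours of its rows. By the maximality of $\delta$, no column ever has degree $0$ within $A$. Repeating this step therefore turns $A$ into a core. Treat $B$ symmetrically.
\end{proof}

\subsection{Large obstructions}

\begin{lem}\label{l:big}
The probability that $G$ has a splitting in which $A$ and $B$ each have at least $2s$ vertices is at most $e^{-c\log^3n}$.
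\end{lem}

For the class of units, the series $\Phi$ of Lemma~\ref{l:acyclic} equals $\varphi(w^2z)$, where
\[
\varphi(y)=\sum_{t\ge0}\frac{(-y/w)^t}{t!}\,q^{-\binom t2}.
\]
We use the following estimate, whose proof is given after that of Lemma~\ref{l:big}.

\begin{lem}\label{l:phi}
For $0<w\le1/2$ and $0\le y\le1/e$, the power series of $1/\varphi$ converges at $y$, and $\log\varphi(y)=-U(y)/w+O(\log(1/w))$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:big}]
Take $w=\lambda^2/m$, and put $\nu=wn=\lambda(1-p)$. The quantity $\lambda(1-p)$ increases from $0$ to $\infty$ with $\lambda$. For $\alpha>0$, let $\lambda_\alpha$, $p_\alpha$ and $\rho_\alpha$ be the values of $\lambda$, $p$ and $\rho$ at which it equals $\alpha$. Define
\[
\Xi(\alpha)=\max_{\zeta>0}\big(-\zeta^2+2\alpha\log(ef(\zeta)/\alpha)\big).
\]
The maximum is attained at $\zeta=\lambda_\alpha$. It follows that $\Xi'(\alpha)=-2\log p_\alpha$ and $\Xi(0+)=0$.

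Let $C_{i,j}[i,j]$ be the series of the cores with $i$ rows, $j$ columns and at most $m$ edges. In the term of~\eqref{e:cores} with $m'$ edges, bound the coefficients by evaluating at $\zeta=\sqrt{wm'}$. Stirling's formula and the convexity of $t\log t$ then give the first of the inequalities
\begin{equation}\label{e:Cij}
C_{i,j}\le n^Cw^{i+j}\exp\Big(\frac1w\,\Xi\Big(\frac{w(i+j)}2\Big)\Big),\qquad
w^m\bar C(n,k)\ge n^{-C}w^{2n}e^{\Xi(\nu)/w}.
\end{equation}
The second follows from the local limit theorem.

Fix $a$, $b$ and $\delta\ge0$. Consider splittings in which $A$ has $a+\delta$ rows and $a$ columns, and $B$ has $b$ rows and $b+\delta$ columns. Let $\mathsf W=W[n,n]$ be the series of the cores with $m$ edges equipped with such a splitting. Put $\mathsf A=C_{a+\delta,a}[a+\delta,a]$ and $\mathsf B=C_{b,b+\delta}[b,b+\delta]$. We claim that, coefficientwise,
\begin{equation}\label{e:dress}
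\Phi^{-1}(\mathsf W\oplus\Phi)\Phi^{-1}\le\Phi^{-1}(\mathsf B\oplus\Phi)\Phi^{-1}(\mathsf A\oplus\Phi)\Phi^{-1}.
\end{equation}
By Lemma~\ref{l:acyclic}, the left side counts acyclic partitions into one split core and some units: separate the blocks reachable from the core from the others. The right side counts acyclic partitions into $A$, $B$ and units with no path from $A$ to $B$: first separate the blocks reachable from $A$, and then the remaining blocks reachable from $B$. Refining the core according to its splitting maps the first class into the second. This map is injective, since repeatedly deleting units that are sources or sinks leaves exactly the original core. This proves~\eqref{e:dress}.

Write $y=w^2z$. We have $[i,j]\oplus\Phi=[i,j]\varphi(yq^{-i})=\varphi(yq^{-j})[i,j]$. By~\eqref{e:comm}, both sides of~\eqref{e:dress} are power series in $y$, and we may evaluate them at any $y\in(0,1/e]$. With $t=a+b+\delta\le n$, this gives
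\[
W\le C_{a+\delta,a}\,C_{b,b+\delta}\;q^{ab+(n^2-t^2)/2}\,z^{t-n}\,
\frac{\varphi(yq^{-a-\delta})\,\varphi(yq^{-b-\delta})}{\varphi(yq^{-\delta})\,\varphi(yq^{-n})}.
\]
Put $\alpha=w(a+\delta/2)$, $\beta=w(b+\delta/2)$ and $\sigma=w\delta/2$, so that $\alpha+\beta\le\nu$. By~\eqref{e:Cij} and Lemma~\ref{l:phi}, a splitting of this type exists with probability at most $n^Ce^{\mathcal E/w}$, where
\begin{align*}
\mathcal E={}&\Xi(\alpha)+\Xi(\beta)-\Xi(\nu)+(\alpha-\sigma)(\beta-\sigma)+\tfrac12\big(\nu^2-(\alpha+\beta)^2\big)+(\alpha+\beta-\nu)\log y\\
&-U(ye^{-\alpha-\sigma})-U(ye^{-\beta-\sigma})+U(ye^{-2\sigma})+U(ye^{-\nu}).
\end{align*}
For $0\le\sigma\le\min(\alpha,\beta)$,
\[
\frac{\partial\mathcal E}{\partial\sigma}=2\sigma-\alpha-\beta+T(ye^{-\alpha-\sigma})+T(ye^{-\beta-\sigma})-2T(ye^{-2\sigma})\le0.
\]
Setting $\sigma=0$, we get $\mathcal E\le I(\alpha)+I(\beta)-I(\nu)$, where
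\[
I(u)=\Xi(u)-u^2/2+u\log y-U(ye^{-u})+U(y).
\]

Let $y_u=\rho_ue^{-\rho_u}$, which is strictly decreasing in $u$. Since $\rho_u-p_u^2=\lambda_up_u=\lambda_u-u$, we have $T(y_ue^{-u})=p_u^2$. Therefore $I(0+)=0$ and
\begin{equation}\label{e:I}
I'(u)=\log\frac{T(ye^{-u})}{p_u^2}=\log\frac{T(ye^{-u})}{T(y_ue^{-u})}.
\end{equation}
By symmetry assume that $ws\le\alpha\le\beta$, and choose $y=y_\beta$. Then $I$ decreases on $(0,\beta]$ and increases on $[\beta,\nu]$. So neither $I(\alpha)$ nor $I(\beta)-I(\nu)$ is positive.

Suppose that $\beta\le\nu/2$. As $T(y)/y$ is increasing, \eqref{e:I} gives $I'(u)\ge\log(y_{\nu/2}/y_{3\nu/4})$ for $u\ge3\nu/4$. This is at least $c\hat\lambda^4$, because $1+\log y_u\sim-u^2/72$ as $u\to0$, while $\log y_u\sim-u$ as $u\to\infty$, and $\nu\sim\lambda^2/2$ as $\lambda\to0$. Hence $\mathcal E/w\le-cn\hat\lambda^4=-c/\eps$.

Suppose instead that $\beta>\nu/2$. For $u\le ws=\tO(1/n)$ we have
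\[
I'(u)\le\log\rho_\beta-2\log p_u\le-c\hat\lambda^2+\tO(n^{-1/2}).
\]
Hence $\mathcal E/w\le I(ws)/w\le-c\log^3n$. Summing over the $O(n^3)$ choices of $a$, $b$ and $\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:phi}]
Let $T_w(y)=-wy\varphi'(y)/\varphi(y)$. Since $w\varphi'(y)=-\varphi(y/q)$, we have
\[
T_w(y)=y\exp\Big(\frac1w\int_0^wT_w(ye^{-u})\,du\Big).
\]
By induction, each coefficient of $T_w$ lies between $0$ and the corresponding coefficient of $T$. This proves the convergence claim. It also shows that the exponent above is at least $T_w(y)-\omega$, where $\omega=wT/(2(1-T))$. Thus
\[
T\ge T_w\ge T(ye^{-\omega})\ge T-\frac{wT^2}{2(1-T)^2}.
\]
Now $\log\varphi+U/w=w^{-1}\int_0^y(T-T_w)\,dy/y$, and $dy/y=(1-T)\,dT/T$. The range $T\le1-w^{1/3}$ contributes $O(\log(1/w))$. In the remaining range $T-T_w=O(w^{1/3})$, since $T_w$ is increasing, so this range contributes $O(1)$.
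\end{proof}

\subsection{Small obstructions}

A \emph{row trap} is a connected subgraph of $G$, of minimum degree at least $2$, that contains all edges of $G$ at its rows. Column traps are defined symmetrically. A trap is \emph{complex} if it is not a cycle. An elementary graph has no trap with fewer than $n$ rows that is a cycle. In a splitting, the components of $A$ and $B$ are traps. So by Lemmas~\ref{l:split} and~\ref{l:big}, apart from a negligible event, $G$ is elementary whenever it has no trap with at most $2s$ vertices.

Let $mp_R$ be twice the number of rows of degree $2$. Let $m\eta_R$ be the sum of $d(d-1)$ over the row degrees $d$, and define $p_C$ and $\eta_C$ similarly for columns. For independent truncated Poisson degrees, the means of $p_R$ and $\eta_R$ are $p$ and $\eta:=p+\lambda$. Note that $p\eta=\rho$.

Call the degree sequence \emph{typical} if all degrees are at most $\Delta:=\lceil\log^3n\rceil$ and these four quantities are within $n^{-1/2}\log^8n$ of their means. By the Poisson tail bound, Hoeffding's inequality and $\pr(S_n=m)\asymp k^{-1/2}$, the sequence is typical with probability at least $1-e^{-c\log^3n}$. Fix a typical sequence. Then $p_R\eta_C$ and $p_C\eta_R$ equal $\rho+\tO(n^{-1/2})$, and are less than $1$. Put $L=4s\Delta$, so that $L^2/m=\tO(\eps)$.

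\begin{lem}\label{l:complex}
Give weight $4^{j+1}$ to a trap that has $j$ more edges than vertices. The expected total weight of the complex traps with at most $4s$ vertices is $\tO(\eps)$.
\end{lem}

\begin{proof}
By symmetry we consider row traps. Such a trap consists of $v$ branch vertices and $v+j$ paths joining them, where $1\le v\le2j$. There are at most $2k$ vertices of degree at least $3$, and so at most $(2k)^v$ choices for the branch vertices. There are at most $(v\Delta)^{2(v+j)}/(v+j)!$ choices for the pairs of end points of the paths, and at most $L^{v+j}/(v+j)!$ for their lengths.

An interior row of a path, with its ordered pair of points, can be chosen in at most $mp_R$ ways, and an interior column in at most $m\eta_C$ ways. Any $i\le L$ given pairs occur with probability at most $2m^{-i}$. Since rows and columns alternate and $p_R\eta_C<1$, each path contributes a factor of at most $\Delta/m$. The expectation is therefore at most
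\[
2\sum_{j\ge1}4^{j+1}\sum_{v=1}^{2j}(2k)^v\Big(\frac{e^2\Delta^3L}{m}\Big)^{v+j}.
\]
As $kL\ge m$, the largest term of the inner sum has $v=2j$. The lemma follows because $k^2L^3/m^3=\tO(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:large}]
Let $\cB$ consist of the partial pairings that form a $2$-cycle, or form a trap that is a cycle of length at most $2s$. We check the conditions of Lemma~\ref{l:poisson}. Counting paths as above, we may take $\theta=\tO(s/m)$.

If two distinct members of $\cB$ occur and share an edge, then they are both row traps, both column traps, or both $2$-cycles. Indeed, in any other case the vertices of degree $2$ force the cycles to coincide. So their union is a complex trap or a triple edge. A trap with $j$ more edges than vertices has at most $2^{j+1}$ cycles. Hence Lemma~\ref{l:complex} gives $\mu'=\tO(\eps)+\tO(1/m)=o(1)$.

For $i\le s$, the expected number of $2i$-cycles that are row traps is $(p_R\eta_C)^i/(2i)+\tO(i/m)$. The error accounts for repeated vertices and for replacing a falling factorial by $m^{2i}$. The same formula holds with $p_C\eta_R$ for column traps, and with $p_Rp_C$ for cycles that are traps of both kinds. The $2$-cycles that are not traps contribute $(\eta_R-p_R)(\eta_C-p_C)/2+o(1)$. Since $\tO(s^2/m)$, $\tO(sn^{-1/2})$ and $\sum_{i>s}\rho^i$ are all $o(1)$, we obtain
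\[
\mu=-\log(1-\rho)+\tfrac12\log(1-p^2)+\tfrac12\lambda^2+o(1)=\tO(1).
\]
So Lemma~\ref{l:poisson} applies, and $\pr(N)$ is asymptotic to the right side of~\eqref{e:goal}. The same lemma and Lemma~\ref{l:complex} show that, given $N$, the probability of a complex trap with at most $2s$ vertices is $o(1)$. These estimates are uniform over typical sequences, and averaging proves~\eqref{e:goal}.
\end{proof}

\section{The case $k\le n^{0.78}$}

In this section $1\le k\le n^{0.78}$, and we write
\[
\kappa=\frac kn,\qquad x=\frac{(3k)^{3/2}}{4n},\qquad w_*=\frac{9k^2}{2n^3}.
\]
We now treat $w$ as a variable. Define
\[
E_+(X,w)=\sum_{n,k\ge1}\bar E(n,k)X^nw^k,\qquad A(n,k)=[X^nw^k]\big(1-e^{-E_+}\big).
\]
We first find an exact expression for $A(n,k)$, then estimate it, and finally compare it with $E(n,m)/n!^2$.

\subsection{An exact expression}

The Dulmage--Mendelsohn theorem~\cite{DM,LP} says that every multigraph has a unique partition into three ordered, possibly empty, blocks with the following properties. All arcs go from earlier blocks to later ones. Within the first block, each nonempty set of rows has more neighbours than members. The second block has a perfect matching. Within the third, each nonempty set of columns has more neighbours than members. In addition, a multigraph with a perfect matching has a unique acyclic partition into elementary blocks.

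Let $\sH$, $\sP$ and $\sV$ be the series of the three kinds of block, and put $\sr=[1,0]$ and $\sk=[0,1]$. Then
\begin{equation}\label{e:HPV}
e^{\sr}e^{\sk}=\sH\sP\sV.
\end{equation}
This is a factorisation of the type used by Reineke~\cite{Rei}. We pass from it to an equation of Toda type in the standard way (compare~\cite{UT}).

Give $[i,j]$ degree $i-j$. Then $\sH-1$ has only negative degrees, $\sV-1$ has only positive degrees, and $\sP=\sP(z)$. Write the part of $\sV$ of degree $1$ as $\sV_1=\sr\,v(z)$. Let $\partial$ and $\partial'$ be the derivations that multiply $[i,j]$ by $i$ and by $j$. Applying them to~\eqref{e:HPV} gives
\begin{align*}
\sH^{-1}\sr\sH&=\sH^{-1}\partial\sH+(\partial\sP)\sP^{-1}+\sP(\partial\sV)\sV^{-1}\sP^{-1},\\
\sV\sk\sV^{-1}&=\sP^{-1}\sH^{-1}(\partial'\sH)\sP+\sP^{-1}\partial'\sP+(\partial'\sV)\sV^{-1}.
\end{align*}
Degree $1$ of the first equation says that $\partial\sV_1=\sP^{-1}\sr\sP$. Degree $0$ of the second says that $\sV_1\sk-\sk\sV_1=\sP^{-1}\partial'\sP$. Since $\sk\sr=z$, $\sr\sk=qz$ and $\sr z=qz\sr$, these become
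\[
(zv(z))'=\frac{\sP(z)}{\sP(z/q)},\qquad \frac{z\sP'(z)}{\sP(z)}=qz\,v(qz)-z\,v(z).
\]
Put $y=w^2z$, $D=y\,d/dy$, $R=y\,(zv(z))'$ and $S(t)=\sinh(t/2)/(t/2)$. Multiplying $z$ by $q$ amounts to applying $e^{wD}$, and so
\begin{equation}\label{e:toda}
R=y\exp\big(S(wD)^2R\big),\qquad \log\sP(zq^{-1/2})=w^{-1}S(wD)D^{-1}R.
\end{equation}
Here $D^{-1}$ acts on series without constant term.

The first equation is a form of Pandharipande's equation~\cite{Pan}. The polynomial structure of its solution and the link with~\eqref{e:r} are known; see Dubrovin, Yang and Zagier~\cite{DYZ}. We also need a bound that is uniform in $g$, so we prove the next lemma in full at the end of the section. Let $Z=T/(1-T)$, where $T=T(y)$.

\begin{lem}\label{l:poly}
We have $\log\sP(zq^{-1/2})=U(y)/w+\sum_{g\ge1}w^{2g-1}L_g(Z)$, where $L_g$ is a polynomial with nonnegative coefficients and no constant term. It has degree $5g-3$ and leading coefficient $\ell_g=r_g/(5g-3)$. For an absolute constant $C$ and all $Z\ge0$,
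\[
L_g(Z)\le C\ell_g(Z+C)^{5g-3}.
\]
\end{lem}

Let $\Lambda(t)=\exp\big(-\sum_gw^{2g-1}L_g(t/(1-t))\big)$. The elementary multigraphs of excess at most $0$ are the single edge and the cycles. So the generating function of all elementary multigraphs is
\[
E_{\rm all}=X/w-\tfrac12\log(1-X)+E_+.
\]
By Lemma~\ref{l:acyclic}, \eqref{e:comm} and Lagrange inversion,
\[
[X^n]e^{-E_{\rm all}}=q^{n^2/2}[y^n]\frac1{\sP(zq^{-1/2})}
=[t^n]\,(1-t)\Lambda(t)\,e^{-t/w}\,e^{(t+nw)^2/(2w)}.
\]
The last factor is $\ex\,e^{(n+t/w)\zeta}$, where $\zeta$ is normal with mean $0$ and variance $w$. Put $h(\zeta)=1+(\zeta-1)e^\zeta$. Summing over $n$, we obtain
\begin{equation}\label{e:gauss}
e^{-E_+}=(1-X)^{-1/2}\,\ex\Big[(1-t)\Lambda(t)\,e^{Xh(\zeta)/w}\Big],\qquad t=Xe^\zeta,
\end{equation}
where the expectation is taken coefficientwise.

Write $h=\frac12\zeta^2h_0$, so that $\log h_0=\frac23\zeta+\frac1{36}\zeta^2+\cdots$, and let $u_i=4^{-i}\binom{2i}i$. From the moments of $\zeta$, the coefficient of $X^nw^k$ in $(1-X)^{-1/2}\ex[t^je^{Xh/w}]$ is
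\[
K(j,k)=\sum_{i+N=n-j}u_i\,J(N,j,k),\qquad
J(N,j,k)=u_N\prod_{a=1}^k(2N+2a-1)\cdot[\zeta^{2k}]\,e^{j\zeta}h_0^N.
\]
No negative powers of $w$ occur. For a polynomial $W$ without constant term, define
\[
\langle l,W\rangle=\sum_{j\le n}K(j,k-l)\,[t^j]\,(1-t)\,W\Big(\frac t{1-t}\Big),
\]
which is taken to be $0$ if $l>k$. For $g,s\ge1$, let
\[
W_{g,s}=\frac1{s!}\sum_{g_1+\dots+g_s=g+s-1}L_{g_1}\cdots L_{g_s}.
\]
Then $1-\Lambda=\sum_{g,s}(-1)^{s-1}w^{2g+s-2}W_{g,s}$. To handle the term $1$ of $\Lambda$, use $Ne^\zeta h^{N-1}=(h^N)'/\zeta$ and $\ex[\zeta^{2a}-2aw\zeta^{2a-2}]=-\ex[\zeta^{2a}]/(2a-1)$. Equation~\eqref{e:gauss} now gives
\begin{equation}\label{e:A}
A(n,k)=\sum_{i+N=n}\frac{u_i\,J(N,0,k)}{2N+2k-1}+\sum_{g,s\ge1}(-1)^{s-1}\langle2g+s-2,W_{g,s}\rangle.
\end{equation}

\subsection{Estimating $A(n,k)$}

We use a standard estimate for large powers. Let $\chi(\zeta)=\chi_1\zeta+\chi_2\zeta^2+\cdots$ be real analytic near $0$, and analytic in some parameters that range over a compact set on which $\chi_1>0$. Then, uniformly for $0\le a=o(n)$,
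\begin{equation}\label{e:power}
[\zeta^a]e^{n\chi}\sim\frac{(n\chi_1)^a}{a!}\,e^{a\psi(a/n)},\qquad \psi(u)=\frac{\chi_2}{\chi_1^2}u+O(u^2),
\end{equation}
where $\psi$ is analytic in $u$ and the parameters. For bounded $a$, this is the leading term of a polynomial in $n$. For $a\to\infty$, the saddle point method gives $e^{n\chi(\zeta_0)}\zeta_0^{-a}/\sqrt{2\pi a}$, where $\zeta_0\chi'(\zeta_0)=u=a/n$. Thus $\psi(u)=\chi(\zeta_0)/u-1-\log(\chi_1\zeta_0/u)$.

Applying~\eqref{e:power} to~\eqref{e:cores}, we get
\begin{equation}\label{e:Csmall}
\bar C(n,k)\sim\frac{(2n^3/9)^k}{\sqrt{\pi n}\;k!^2}\,e^{k\psi_0(\kappa)}
\end{equation}
for an analytic $\psi_0$ with $\psi_0(0)=0$. If $k\to\infty$, then $\lambda\sim3\kappa$ and~\eqref{e:M} becomes
\begin{equation}\label{e:Msmall}
\bar M\sim\tfrac1{12}(3\kappa)^{3/2}\,\bar C(n,k).
\end{equation}

Next let $0\le k'\le k$, and write $\alpha=j/n$, $\beta=i/n$, $\kappa'=k'/n$ and $N=n-i-j$. For $N\ge n/4$, \eqref{e:power} gives
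\begin{equation}\label{e:J}
J(N,j,k')\sim u_N\frac{(8n^3/9)^{k'}}{(2k')!}\,e^{k'H(\alpha,\beta,\kappa')},
\end{equation}
where $H$ is analytic and satisfies
\begin{align*}
H(\alpha,\beta,0)&=\log(1-\alpha-\beta)+2\log(1-\beta+\alpha/2),\\
\frac{\partial H}{\partial\kappa'}(\alpha,0,0)&=\frac1{2(1-\alpha)}+\frac{1-\alpha}{(2+\alpha)^2}=\frac34+O(\alpha^2).
\end{align*}
It follows that $\partial H/\partial\beta\le-2$, and that this derivative is $-3$ at the origin. Moreover, $H(\alpha,0,\kappa')-H(0,0,\kappa')$ is at most $-\alpha^2/4+O(\kappa^4)$. For a fixed quadratic form $\Pi$, the same difference equals
\begin{equation}\label{e:H}
-\tfrac34\alpha^2+\alpha\Pi(\alpha,\kappa')+O(\alpha^4+\kappa^4).
\end{equation}
Note that $k\kappa^4\le n^{-0.1}$. Define
\[
K_*(k')=\frac{(8n^3/9)^{k'}\,e^{k'H(0,0,\kappa')}}{(2k')!\,\sqrt{3\pi(k'+1)}},\qquad K_*=K_*(k).
\]
The coefficients of $h_0$ are at most those of $e^\zeta$, and $\sum_{i+N=n-j}u_iu_N=1$. So the terms with $N<n/4$ contribute at most $0.6^{k'}(8n^3/9)^{k'}/(2k')!$ to $K(j,k')$. For the others, use~\eqref{e:J} and $\sum_{i\le n}u_ie^{-2k'i/n}=O(\sqrt{n/(k'+1)})$. Since $K_*(k-l)\le(Cw_*)^lK_*$, we obtain
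\begin{equation}\label{e:Kupper}
K(j,k-l)\le C^{l+1}K_*w_*^l\,e^{-k\alpha^2/4}\qquad(0\le j\le n,\ 0\le l\le k).
\end{equation}

\begin{lem}\label{l:tail}
For all $g,s\ge1$,
\[
\langle2g+s-2,W_{g,s}\rangle\le\frac{K_*}{n}\Big(\frac{Cx}{\sqrt g}\Big)^g(C\kappa)^{s-1}.
\]
The terms with $j>j_0$ contribute at most $e^{-kj_0^2/(8n^2)}$ times this bound.
\end{lem}

\begin{proof}
The degree of $W_{g,s}$ is $a=5g+2s-5$. By~\eqref{e:tau}, $\sum_{g_1+g_2=g+1}\ell_{g_1}\ell_{g_2}\le C\ell_g$. So Lemma~\ref{l:poly} and induction on $s$ give
\begin{equation}\label{e:W}
W_{g,s}(Z)\le C^s\ell_g(Z+C)^a,\qquad [Z^{a-i}]W_{g,s}\le C^s\ell_g\,a^i,
\end{equation}
where the second bound follows from the first on taking $Z=a$.

Let $l=2g+s-2$. We may assume that $l\le k$, and then $l\le a\le3k$. Put $Z_a=n/\sqrt{ka}\ge1$. For $j\ge b\ge2$,
\[
[t^j](1-t)\Big(\frac t{1-t}\Big)^b=\binom{j-2}{b-2}\le Z_a^{b-2}e^{j/Z_a}.
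\]
For $b=1$, only $j=1$ contributes. Also $\sum_je^{j/Z_a-k\alpha^2/8}\le C^aZ_a$. Hence~\eqref{e:Kupper} and~\eqref{e:W} give
\[
\langle l,W_{g,s}\rangle\le C^aK_*w_*^l\,\ell_g\,Z_a^{a-1},
\]
with a factor $e^{-k\alpha^2/8}$ to spare in each term. To finish, use $\ell_g\le C^gg^{2g}$, $a\ge g$, $w_*n^2/k=9\kappa/2$ and
\begin{equation}\label{e:x}
w_*^{2g-1}\Big(\frac n{\sqrt{3k}}\Big)^{5g-4}=\frac{2x^g}n.\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{p:A}
There are absolute constants $\gamma_2$, $\gamma_3$ and $\gamma_4$ such that, if $k\to\infty$ and $k\le n^{0.78}$, then
\[
A(n,k)\sim\bar M\,\Theta(x)\exp\Big(\gamma_2\frac{k^2}n+\gamma_3\frac{k^3}{n^2}+\gamma_4\frac{k^4}{n^3}\Big).
\]
\end{prop}

\begin{proof}
Let $g^*=(1+x^2)\log k$ and $j_0=n\sqrt{g^*\log k/k}$. As $k^5/n^4\le n^{-0.1}$, we have
\begin{equation}\label{e:small}
\frac{(g^*\log k)^2}k\to0,\qquad g^*\kappa^2\to0,\qquad \frac{(g^*)^{3/2}\sqrt k}n\to0.
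\end{equation}
Note that $\sum_g(Cx/\sqrt g)^g=e^{O(1+x^2)}$. So by Lemma~\ref{l:tail} we may restrict~\eqref{e:A} to $g,s\le g^*$ and $j\le j_0$, with error $o(K_*/n)$. A prime on $\langle\cdot,\cdot\rangle$ will indicate the restriction on $j$.

For $l\le3g^*$ we have $K_*(k-l)\sim K_*w_*^le^{-3l\kappa/2}$. When $j\le j_0$, the sum defining $K(j,k-l)$ is dominated by $i=O(n/k)$, and $\sum_iu_ie^{-3\kappa i}\sim(3\kappa)^{-1/2}$. Thus \eqref{e:J}, \eqref{e:H} and~\eqref{e:small} give, uniformly,
\[
K(j,k-l)\sim K_*w_*^l\exp\big(-\tfrac32l\kappa-\tfrac34k\alpha^2+k\alpha\Pi(\alpha,\kappa)\big).
\]
In the same way, the first sum in~\eqref{e:A} is asymptotic to $K_*/(2n)$. (When $N<n/4$, cancel its denominator against the last factor of the product in $J$.)

Let $\xi=\sqrt k\,\alpha$. For $j\le j_0$, the derivative of $k\alpha\Pi(\alpha,\kappa)$ with respect to $\xi$ is $O(\sqrt k(\alpha^2+\kappa^2))=o(1)$. For $b\ge2$, the density proportional to $\xi^{b-2}e^{-3\xi^2/4}$ on $(0,\infty)$ has sub-Gaussian tails about $\sqrt{2b/3}$, uniformly in $b$. By~\eqref{e:small}, $\binom{j-2}{b-2}\sim j^{b-2}/(b-2)!$ whenever $b\le7g^*$ and $\xi$ is bounded away from $0$. Replace the sum over $j$ by an integral and use the duplication formula. This gives, uniformly for $2\le b\le7g^*$,
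\begin{equation}\label{e:mono}
\langle l,Z^b\rangle'\sim K_*w_*^l\,\frac{\sqrt\pi}{\Gamma(b/2)}\Big(\frac n{\sqrt{3k}}\Big)^{b-1}
\exp\big(-\tfrac32l\kappa+k\alpha_b\Pi(\alpha_b,\kappa)\big),
\end{equation}
where $\alpha_b=\sqrt{2b/(3k)}$. The formula also holds for $b=1$, when the left side is $K(1,k-l)$.

Decreasing $b$ by $1$ multiplies~\eqref{e:mono} by $O(\sqrt{kb}/n)$. By \eqref{e:W} and~\eqref{e:small}, only the leading term of $W_{g,1}=L_g$ therefore matters. Increasing $l$ by $1$ and $b$ by $2$ multiplies~\eqref{e:mono} by $O(\kappa)$. So for $s\ge2$, the term $(g,s)$ of~\eqref{e:A} is at most $(C\kappa)^{s-1}$ times the term $(g,1)$. Using~\eqref{e:x} and $\tau_0=1/(2\sqrt\pi)$, we conclude that
\[
A(n,k)\sim\frac{\sqrt\pi K_*}n\sum_{0\le g\le g^*}\tau_gx^ge^{\omega(g)},
\]
where $\omega(g)=-3g\kappa+k\alpha_{5g}\Pi(\alpha_{5g},\kappa)$.

By~\eqref{e:small}, the derivative of $\omega$ with respect to $\sqrt g$ is $o(1)$ for $g\le g^*$. The last remark of Section~\ref{ss:theta} lets us replace $\omega(g)$ by $\omega(g_0)$ and extend the sum to all $g$. Since $g_0$ is a constant multiple of $k\kappa^2$, we have $\omega(g_0)=\gamma k\kappa^3$ for an absolute constant $\gamma$. Thus
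\begin{equation}\label{e:Afinal}
A(n,k)\sim\frac{\sqrt\pi K_*}n\,\Psi(x)\,e^{\gamma k\kappa^3}.
\end{equation}
Now use \eqref{e:Csmall}, \eqref{e:Msmall} and $4^kk!^2/(2k)!\sim\sqrt{\pi k}$ to get
\[
\frac{A(n,k)}{\bar M}\sim\Theta(x)\exp\Big(\frac{x^2}{45}+kH(0,0,\kappa)-k\psi_0(\kappa)+\gamma k\kappa^3\Big).
\]
The exponent is $k$ times a fixed analytic function of $\kappa$ that vanishes at $0$. As $k\kappa^4\to0$, the proposition follows.
\end{proof}

\subsection{Removing extra components and multiple edges}

\begin{prop}\label{p:EA}
If $k\to\infty$ and $k\le n^{0.78}$, then
\[
E(n,m)/n!^2=(1+o(1))A(n,k)+o(\bar M\Theta(x)).
\]
\end{prop}

\begin{proof}
Let $P(n)=[X^nw^k](e^{E_+}-1)^2$. Comparing Taylor coefficients shows that $|\bar E(n,k)-A(n,k)|\le P(n)$. The series $(e^{E_+}-1)(1-X)^{-1/2}$ counts a class of cores of positive excess. So, with $n'=n+\lceil n/k\rceil$, inequality~\eqref{e:sub} gives
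\[
P(n)\le C\kappa\sum_{i\le n'}P(i)\le C\kappa\sum\bar C(n_1,k_1)\,\bar C(n_2,k_2).
\]
The last sum is over positive integers with $n_1+n_2=n'$, $k_1+k_2=k$ and $n_1\le n_2$.

Let $\varpi=\pr(S_{n_1}=2n_1+k_1\mid S_{n'}=2n'+k)$. By~\eqref{e:cores},
\[
\frac{\bar C(n_1,k_1)\,\bar C(n_2,k_2)}{\bar C(n',k)}
=\frac{\binom{n'}{n_1}^2\varpi^2}{\binom{2n'+k}{2n_1+k_1}}
\le\frac{\binom{n'}{n_1}^2\varpi^2}{\binom{2n'}{2n_1}\binom k{k_1}}
\le\frac{C\varpi}{\sqrt{n_1}\binom k{k_1}}.
\]
Choose the Poisson parameter so that $\ex S_{n'}=2n'+k$. The local limit theorem for $S_{n_2}$ and $S_{n'}$ gives $\varpi\le C\pr(S_{n_1}-2n_1=k_1)$. The nondecreasing walk $S_i-2i$ spends expected time at most $1/\pr(Y_1>2)=O(1/\kappa)$ at any level. Hence $\sum_{n_1}\varpi=O(1/\kappa)$. Since $\varpi\le1$, it follows that $\sum_{n_1}\varpi/\sqrt{n_1}=O(\kappa^{-1/2})$.

Also $\sum_{k_1}\binom k{k_1}^{-1}=O(1/k)$, and $\bar C(n',k)=O(\bar C(n,k))$ by~\eqref{e:Csmall}. Therefore
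\begin{equation}\label{e:EA}
\bar E(n,k)=A(n,k)+O\big(\bar C(n,k)/\sqrt{nk}\big).
\end{equation}
By~\eqref{e:Msmall} and $\Theta(x)\ge c/x$, we have $\bar M\Theta(x)\ge c\,\bar C(n,k)/\sqrt n$. So the error in~\eqref{e:EA} is $o(\bar M\Theta(x))$.

Deleting one of two parallel edges leaves an elementary multigraph elementary. Hence
\begin{equation}\label{e:simple}
0\le\bar E(n,k)-E(n,m)/n!^2\le m\,\bar E(n,k-1).
\end{equation}
By \eqref{e:Csmall} and~\eqref{e:Afinal}, replacing $k$ by $k-1$ multiplies both $\bar C(n,k)$ and $A(n,k)$ by $O(w_*)$. As $mw_*\to0$, the proposition follows from \eqref{e:EA} and~\eqref{e:simple}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:poly}]
Write $R=\sum_{g\ge0}w^{2g}R_g$, so that $R_0=T$. Put $R=Te^Q$, where $Q=\sum_{g\ge1}w^{2g}Q_g$. The first equation of~\eqref{e:toda} becomes
\begin{equation}\label{e:Q}
Q=(1+Z)\sum_{i\ge1}\frac{2\,w^{2i}D^{2i}R}{(2i+2)!}+Z(e^Q-1-Q).
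\end{equation}
Here $T=Z/(1+Z)$, $DT=Z$ and $D=Z(1+Z)^2\,d/dZ$. By induction on $g\ge1$, both $Q_g/(Z(1+Z)^3)$ and $R_g/(Z(1+Z)^2)$ are polynomials with nonnegative coefficients, and $Q_g$ and $R_g$ have degree $5g-1$. Only the term $i=1$ and the term $ZQ^2/2$ of~\eqref{e:Q} contribute in that degree. So the common leading coefficient is $r_g$.

Let $\hat Z=Z+C_0$, where $C_0\ge1$ will be chosen below. We show by induction that $Q_g\le r_g\hat Z^{5g-1}$ for $Z\ge0$. This is clear for $Q_1=Z(1+Z)^3/12$. By~\eqref{e:r}, the sum of $r_{g_1}\cdots r_{g_s}$ over the compositions of $g$ into $s$ parts is at most $2^{s-1}r_g$. So the bounds on $Q_1,\dots,Q_g$ imply that
\[
R_g\le r_g\hat Z^{5g-1}(1+3/\hat Z).
\]
A polynomial $W$ of degree $a$ with nonnegative coefficients satisfies $DW\le a\hat Z^2W$. Together with $(5g-6)(5g-4)r_{g-1}\le12r_g$, the bounds for indices less than $g$ therefore give
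\begin{equation}\label{e:DR}
D^{2i}R_{g-i}\le4\cdot12^i\,r_g\hat Z^{5g-1-i},\qquad
D^{2i-1}R_{g-i}\le8\cdot12^i\,\ell_g\hat Z^{5g-3-i}\qquad(1\le i\le g).
\end{equation}
For $i=g$, one starts from $DR_0=Z$. Substitute into~\eqref{e:Q}, keeping the exact constants in the two leading contributions. This yields
\[
Q_g\le(1+Z)\,r_g\hat Z^{5g-3}(\hat Z+C_1),
\]
where $C_1$ depends on neither $g$ nor $C_0$. The choice $C_0=C_1+1$ completes the induction.

By~\eqref{e:toda} and $D^{-1}T=U$, the required expansion holds with
\[
L_g=\sum_{i=0}^g\frac{D^{2i-1}R_{g-i}}{4^i(2i+1)!}.
\]
The terms with $i\ge1$ have degree less than $5g-3$ and are bounded in~\eqref{e:DR}. The term with $i=0$ is the integral from $0$ to $Z$ of the polynomial $R_g/(Z(1+Z)^2)$, so its leading term is $\ell_gZ^{5g-3}$. The integrand is at most its value at $Z+C_0$, which is at most $32r_g(Z+2C_0)^{5g-4}$. Integrating gives the stated bound.
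\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:ends}}\label{s:proof}

Take $k=\lfloor n^{0.77}\rfloor$. Then Propositions~\ref{p:large}, \ref{p:A} and~\ref{p:EA} all apply, and $\Theta(x)\to1$. Comparing them shows that
\[
\gamma_2\frac{k^2}n+\gamma_3\frac{k^3}{n^2}+\gamma_4\frac{k^4}{n^3}\to0.
\]
The three fractions have orders $n^{0.54}$, $n^{0.31}$ and $n^{0.08}$, so $\gamma_2=\gamma_3=\gamma_4=0$. Propositions~\ref{p:A} and~\ref{p:EA} now give Theorem~\ref{t:main} for $k\le n^{0.78}$, and Proposition~\ref{p:large} gives it for larger $k$. A general sequence $k(n)$ is handled by passing to subsequences.

Now fix $k\ge1$. Then $x=O(1/n)$ and $K_*=O(n^{3k})$, so by Lemma~\ref{l:tail} the second sum in~\eqref{e:A} is $O(n^{3k-2})$. In the first sum,
\[
\frac{J(N,0,k)}{2N+2k-1}\sim b_k\frac{N^{3k-3/2}}{\Gamma(3k-\frac12)}\qquad(N\to\infty).
\]
For $a,b>0$, the convolution of sequences asymptotic to $n^{a-1}/\Gamma(a)$ and $n^{b-1}/\Gamma(b)$ is asymptotic to $n^{a+b-1}/\Gamma(a+b)$. Hence $A(n,k)\sim b_kn^{3k-1}/\Gamma(3k)$. The same rule, applied to $E_+=-\log\big(1-\sum A(n,k)X^nw^k\big)$, gives $\bar E(n,k)\sim a_kn^{3k-1}/\Gamma(3k)$. With~\eqref{e:simple}, this proves Theorem~\ref{t:ends}(a).

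A matrix that is not fully indecomposable has an $i\times(n-i)$ submatrix of zeros for some $0<i<n$. For a uniformly random matrix with $m\ge5n\log n$ ones, the probability of this is at most
\[
2\sum_{1\le i\le n/2}\big(n^2e^{-m/(2n)}\big)^i=o(1).
\]
This proves Theorem~\ref{t:ends}(b).

\section{Enumeration of faces}\label{s:faces}

We identify a face with its graph, and call a component \emph{nontrivial} if it is not a single edge.

\begin{proof}[Proof of Theorem~\ref{t:faces}]
By passing to subsequences, we may treat the ranges of $m$ separately.

Suppose first that $m\ge5n\log n$, so that $p\to0$. A $d$-face with $j+1$ components has $m-j$ edges. Join row $1$ to the least column of each of the other $j$ components. The result has $m$ edges, and the new edges are exactly those lying in no perfect matching. Hence $E(n,m)\le F(n,d)\le\binom{n^2}m$, and Theorem~\ref{t:ends}(b) applies.

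From now on $m<5n\log n$, and $k=d-1$ is fixed or tends to infinity. We first show that almost all $d$-faces have just one nontrivial component. Take two nontrivial components of a $d$-face, with $m_1$ and $m_2$ edges. Choose an edge $ab$ in one and $a'b'$ in the other, where $a$ and $a'$ are rows, and replace these edges by $ab'$ and $a'b$. The new component is connected, since nontrivial elementary graphs have no bridges. Each old component is the support of a doubly stochastic matrix whose chosen entry is $1/2$, because the chosen edge lies in some but not all perfect matchings. So the new component also supports a doubly stochastic matrix, and is elementary. We have obtained a $(d-1)$-face.

Give this operation weight $1/(m_1m_2)$. A $d$-face with $j\ge2$ nontrivial components sends out total weight $\binom j2\ge j-1$. In the other direction, the operation is determined by the resulting face, the edge $ab'$ and the number $m_1$. Indeed, after $ab'$ is deleted, $a'b$ is a bridge separating $a$ from $b'$, and distinct such bridges cut off different numbers of edges. A component with $m'$ edges thus receives weight at most $m'\sum_{m_1}1/(m_1(m'-m_1))=O(\log n)$. The resulting face has $j-1$ nontrivial components. It follows that the number of $d$-faces with more than one nontrivial component is $O(F(n,d-1)\log n)$.

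Each $(d-1)$-face lies in at least $(n-1)^2-d+1$ faces of dimension $d$. Each $d$-face has at most $m$ facets, since a facet is obtained by setting an entry to zero. So $F(n,d-1)=O(F(n,d)\log n/n)$, and our claim follows.

Write $W(n)=E(n,2n+k)/n!^2$. Classifying the remaining faces by their number of trivial components, we obtain
\[
F(n,d)\sim n!^2\sum_{j=0}^{n-2}\frac{W(n-j)}{j!}.
\]
By~\eqref{e:sub}, $W(n-j)\le2^jW(n)$. By dominated convergence, it suffices to show that $W(n-j)\sim p^{2j}W(n)$ for each fixed $j$.

If $k$ is fixed, then $p\to1$, and this follows from Theorem~\ref{t:ends}(a) or from the formula for $E(n,2n)$. If $k\to\infty$, we use Theorem~\ref{t:main}. Replacing $n$ by $n-j$ changes $\lambda$ by $O(\lambda/n)$. The factors $\Theta$, $e^{-\lambda^2/2}$ and $\sqrt{(1-p)/(1+p)}$ are therefore asymptotically unchanged. Since $f(\lambda)^n\lambda^{-m}=\min_{\zeta>0}(f(\zeta)/\zeta^2)^n\zeta^{-k}$, the other factors give
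\[
\frac{W(n-j)}{W(n)}\sim\Big(\frac{n\lambda^2}{mf(\lambda)}\Big)^{2j}=p^{2j}.\qedhere
\]
\end{proof}

\end{document}
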